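\documentclass[11pt,reqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\pee}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\sI}{\mathsf I}
\newcommand{\sC}{\mathsf C}
\newcommand{\sB}{\mathsf B}
\newcommand{\bA}{\mathbf A}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}{\tilde\pi}
\newcommand{\nc}{\nleftrightarrow}

\begin{document}
\title{\bf The Gumbel law for the maximal finite cluster\\ in supercritical percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\footnotesize
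{\bf Abstract:} Van der Hofstad and Redig showed that the largest finite supercritical cluster in a box has Gumbel fluctuations, provided that the tail of the cluster size satisfies a certain ratio limit. We prove this ratio limit for all $d\ge3$ and all $p\in(p_c,1)$. The Gumbel law therefore holds, with the predicted scale, along the full sequence of boxes.
\end{quote}

\section{Introduction and main results}

Motivated by work of Bazant \cite{Baz}, van der Hofstad and Redig \cite{HR} proved two Gumbel laws for the largest finite cluster in a box, one below and one above the critical point. Each assumes a ratio limit for the cluster size distribution. The subcritical assumption follows from pattern theorems \cite{Mad,HK}. The supercritical one is more delicate, because it asks for the derivative of a surface order large deviation rate.

In this paper we prove the supercritical assumption in dimensions three and higher. The main point is that a large finite cluster can change its volume, at the price predicted by the Wulff construction, by moving only a small part of its surface. We show this by pushing the surface with a slightly smaller or larger droplet, under a monotone Markov chain.

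\subsection{The model}

We consider Bernoulli percolation on $\Z^d$, with $d\ge3$ and $p_c<p<1$. We write the proofs for bond percolation, and treat site percolation in Section \ref{s:site}. Let $\cC(x)$ be the cluster of $x$, and put
\[
\theta=\pee(|\cC(0)|=\infty),\qquad \pi(x)=\pee(x\le|\cC(0)|<\infty),\qquad \beta=\frac{d-1}d .
\]
By the Wulff construction \cite{Cerf00,Cerf06}, there is an $\eta=\eta(p,d)\in(0,\infty)$ such that
\begin{equation}\label{wulff}
\log\pi(n)=-(\eta+o(1))\,n^\beta .
\end{equation}
Let $B_n=[-n,n]^d\cap\Z^d$, and let $\mathcal M_n=\mathcal M_n^{(1)}\ge\mathcal M_n^{(2)}\ge\cdots$ be the sizes of the finite clusters that meet $B_n$.

\subsection{Main results}

Our first result is the statement assumed in \cite[Theorem 1.2]{HR}.

\begin{theorem}[Ratio limit]\label{t:ratio}
Let $d\ge3$ and $p_c<p<1$. For every $x\in\R$,
\[
\lim_{n\to\infty}\frac{\pee(n+xn^{1/d}\le|\cC(0)|<\infty)}{\pee(n\le|\cC(0)|<\infty)}=e^{-\beta\eta x}.
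\]
\end{theorem}

Let $u_n$ be the least positive integer $m$ with $|B_n|\pi(m)\le m$. By (\ref{wulff}), $u_n\sim(d\log n/\eta)^{d/(d-1)}$.

\begin{theorem}[Supercritical Gumbel law]\label{t:gumbel}
Let $d\ge3$ and $p_c<p<1$. For every $x\in\R$,
\[
\lim_{n\to\infty}\pee\big(\mathcal M_n\le u_n+xu_n^{1/d}\big)=\exp(-e^{-\beta\eta x}).
\]
More generally, the number of $j$ with $\mathcal M_n^{(j)}>u_n+xu_n^{1/d}$ converges in law to a Poisson variable with mean $e^{-\beta\eta x}$.
\end{theorem}

The same holds if, as in \cite{HR}, the finite clusters are cut off at the boundary of $B_n$. Both theorems also hold for site percolation. For that case we use the site version of the Wulff construction, as do \cite{HR,HK}; the published proofs of the latter are written for bonds.

\subsection{Discussion of the results}

\subsubsection{Ratio limits and Poisson approximation}
The closest earlier work is by van der Hofstad and Kager \cite{HK}. They prove that
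\[
\pee(|\cC(0)|=n+1)/\pee(|\cC(0)|=n)=1+o(n^{-1/(2d)}).
\]
They deduce that $\pee(\mathcal M_n\le u_n(x))\to\exp(-e^{-x})$ for some levels $u_n(x)$. The dependence of these levels on $x$ is not identified, so this gives neither the order of the fluctuations nor a limit law after centering and scaling. Theorem \ref{t:gumbel} gives both. The step from Theorem \ref{t:ratio} to Theorem \ref{t:gumbel} is essentially known from \cite{HR} and from the Poisson approximation of Couronn\'e \cite{Cou}.

\subsubsection{Facets}
Theorem \ref{t:ratio} is not a formal consequence of (\ref{wulff}). A crystal with facets grows layer by layer, and in an effective model this produces a sequence of first order transitions \cite{IS}. To exclude such effects, we need to know that the Wulff crystal is not a polytope, and we include a proof. It rests on the idea, familiar at low temperature \cite{CK}, that plane partitions round off a corner. For height functions, the stronger property of strict convexity of the surface tension is proved in \cite{She,LT}.

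\subsubsection{Methods}
The Markov chain that we use was introduced by van den Berg, H\"aggstr\"om and Kahn \cite{BHK} to prove correlation inequalities. We combine it with the sliding method for elliptic equations and with canonical paths in the sense of Jerrum and Sinclair. We also borrow the two-cluster estimate of Aizenman, Kesten and Newman \cite{AKN}, De Giorgi's proof of density estimates for minimal surfaces, and the two-pattern argument of Kesten in the spirit of \cite{Mad,HK}.

We allow errors $o(n^{1-2/d})$ in exponents, so the method does not cover $d=2$.

\subsubsection{Organization}
Section 2 explains the idea. Section 3 lists the results that we quote and states four propositions. Section 4 contains the proofs.

\section{Droplets and layers: heuristics}

A finite cluster of size $n=R^d$ is a droplet of diameter of order $R$. One layer of the droplet has volume of order $R^{d-1}$. If (\ref{wulff}) can be differentiated on this scale, then for fixed $t\in\R$
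\begin{equation}\label{layer}
\log\frac{\pi(n+tR^{d-1})}{\pi(n)}=-(\beta\eta t+o(1))R^{d-2}.
\end{equation}
Gaussian fluctuations in the bulk smooth out all smaller scales, so (\ref{layer}) is the heart of the matter.

To obtain (\ref{layer}) for $t>0$, reward each unit of volume by $e^h$, with $h$ slightly above $\beta\eta/R$, and run a reversible dynamics near a patch of the surface of area $\eps R^{d-1}$. If (\ref{layer}) failed, the droplet would face a barrier of order $R^{d-2}$. Now place a slightly smaller droplet inside it, and slide that droplet outwards, so that it emerges only through the patch. A sliding step is made by sweeping a seam of size $O(\eps\log(1/\eps)R^{d-2})$ across the patch, which is much cheaper than crossing the barrier. By monotonicity the small droplet pushes the large one, so there is no barrier.

Two difficulties remain. First, a small copy of a polytope emerges through a whole facet at once, so we must rule out polytopes. Second, a reward for the volume of the cluster destroys monotonicity. We reward the volume of the hole in the surrounding cluster instead, and must compare the two volumes up to a small multiple of $R^{d-1}$.

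\section{General results}

Constants $c,C,C_1,\ldots$ depend only on $p$ and $d$ unless stated otherwise. Limits are taken as $R\to\infty$ with all other parameters fixed. We identify subsets of $\R^d$ with their lattice points where appropriate, use the $\ell^\infty$ distance on $\Z^d$, and write $\partial A$ for the edge boundary of $A$ and $\cC(A)=\bigcup_{x\in A}\cC(x)$.

\subsection{Results from the literature}

The Wulff construction \cite{Cerf00,Cerf06} provides (\ref{wulff}) and the following facts.
\begin{enumerate}
\item[(W1)] Let $\Delta$ be a $(d-1)$-dimensional polytope with unit normal $\nu$. As $L\to\infty$, the probability that no open path crosses $L\Delta+[-w,w]\nu$ between its two large faces is $\exp(-(\tau_w(\nu)+o(1))\,\mathrm{area}(L\Delta))$, and $\tau_w\downarrow\tau>0$ as $w\to\infty$. The homogeneous extension of $\tau$ is the support function of a symmetric convex body. We let $W$ be the multiple of this body with volume $1/\theta$.
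\item[(W2)] For $0<a<b$, $\ \pee(aRW\nc(bRW)^c)\ge\exp(-(\eta+o(1))(aR)^{d-1})$.
\item[(W3)] Let $\delta>0$. Given $n\le|\cC(0)|<\infty$, with probability tending to one, all but $\delta n$ vertices of $\cC(0)$ lie in some translate of $n^{1/d}W$.
\end{enumerate}
Partition $\Z^d$ into {\it blocks}, which are cubes of side $k$. Write $3\sB$ and $5\sB$ for the concentric enlargements of a block $\sB$. Call an open connected subgraph {\it long} if its diameter is at least $k$. Call $\sB$ {\it good} if all long subgraphs of $3\sB$ are joined within $5\sB$, and every block of $3\sB$ meets one of them. The probability of this tends to one as $k\to\infty$ \cite{Pis}, \cite[Section 7.4]{Gri}. We fix $k$ large.

Finally, on any finite graph, conditionally on $X\nc Y$, any two functions that are increasing in $\cC(X)$ and decreasing in $\cC(Y)$ are positively correlated \cite[Theorem 1.5]{BHK}.

\subsection{Clusters and holes}

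For $0.9R^d\le m\le1.1R^d$, define a regularized tail $\tp$ by
\[
\lambda=(3/2)^{1/d}\eta/R,\qquad \Psi_m(x)=e^{-\lambda(m-x)_+},\qquad \tp(m)=\max_x\pi(x)\Psi_m(x).
\]
The function $\log\tp$ is $\lambda$-Lipschitz. By (\ref{wulff}), the maximum is attained at some $x\le m$ with $x\sim m$, and $\log\tp(m)\sim-\eta m^\beta$.

Let $Q\supseteq 3RW$ be a cube of side $O(R)$, and let $v_R$ be a power of two of order $(\log R)^{12}$. A cluster contained in $Q$ is {\it large} if it has at least $v_R$ vertices, and {\it small} otherwise. Let $N$ be the number of large clusters, $\cL$ their union, and $\cL_A$ the union of those contained in $A$. For $A\subseteq Q$, let $s_1$ and $s_2$ be the total sizes of the small clusters contained in $A$ and meeting $A$, respectively. Put
\[
\xi(A)=\max_{i=1,2}\big|s_i-(1-\theta)|A|\big|,\qquad H_A=\theta|A|-|A\cap\cC(A^c)|.
\]
Thus $H_A$ measures the hole in the outer cluster, and $\big|H_A-|\cL_A|\big|\le\xi(A)$.

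A {\it region} is $R$ times the intersection or the difference of two convex bodies in $2W$. It is an {\it $\eps$-patch} if it lies in $R\cN$, for a convex body $\cN\subseteq2W$ of surface area at most $\eps$.

\begin{proposition}[Holes versus clusters]\label{p:hole}
There is a function $\gamma(\eps)$, tending to zero with $\eps$, such that for every region $A$, every $\eps$-patch $U$ with $\eps$ small, all large $R$ and all $m$ as above,
\begin{align}
\E\big[\Psi_m(|\cL|)\,e^{\lambda\xi(A)}\big]&\le e^{CR^{d-2}}\tp(m),\label{crude}\\
\E\big[\Psi_m(|\cL|)\,e^{2\lambda\xi(U)}2^N\big]&\le e^{\gamma(\eps)R^{d-2}}\tp(m).\label{fine}
\end{align}
\end{proposition}

In particular, for every $x$,
\begin{equation}\label{holetail}
\pee(|\cL|\ge x)+\pee(H_A\ge x)\le e^{CR^{d-2}+\lambda(m-x)_+}\,\tp(m).
\end{equation}
Call a sequence $n\sim R^d$ {\it regular} if $\tp(n)\le e^{o(R^{d-2})}\pi(n)$.

\begin{proposition}[Confinement]\label{p:conf}
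Let $n$ be regular and $\delta>0$ small. With probability at least $e^{-o(R^{d-2})}\pi(n)$,
\begin{equation}\label{conf}
(1-\delta)RW\nc((1+\delta)RW)^c\quad\text{and}\quad|\cL_{(1+\delta)RW}|\ge n-o(R^{d-1}).
\end{equation}
\end{proposition}

\begin{proposition}[The shape]\label{p:poly}
$W$ is not a polytope.
\end{proposition}

\subsection{A monotone chain}\label{s:chain}

Fix $h>0$. A {\it system} is a pair $(X,Y)$ of disjoint sets whose {\it free set} $D=(X\cup Y)^c$ is finite. Edges without an endpoint in $D$ are ignored. Some of the other edges may be {\it frozen} in prescribed states, which must not join $X$ to $Y$. The {\it variables} of the system are the remaining edges and a {\it ghost set} $G$, which contains each vertex of $D$ independently with probability $1-e^{-h}$. Put
\[
\sC=\cC(X\cup G),\qquad \sI=\cC(Y).
\]
A configuration is {\it valid} if $\sC\cap\sI=\varnothing$. The {\it law of the system} is the product law conditioned on validity.

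Under this law, given $\sI$, the variables not touching $\sI$ have their product law. Given $\sC$, the same is true of the edges not touching $\sC$. Resampling these two sets of variables in turn gives two {\it half-steps} $\sI\mapsto\sC\mapsto\sI'$, each of which preserves the law. Together they form one step of a Markov chain. The half-steps make sense for arbitrary sets with $Y\subseteq\sI\subseteq X^c$ and $X\subseteq\sC\subseteq Y^c$: one takes the cluster of $X\cup G$ in $\sI^c$, respectively the cluster of $Y$ in $\sC^c$, with fresh variables.

We need two cases, which depend on small $\kappa,\delta>0$, a convex set $\cN$ and a ball $b$:
\[
\begin{array}{c|c|c|c|c}
 & hR & X_0 & Y_0^c & \text{target}\\ \hline
(+) & \beta\eta/(1-2\kappa) & (1-\delta)RW & (1+\delta)RW\cup R\cN & |\sI\cap Rb|\le\theta|Rb|/2\\
(-) & \beta\eta/(1+2\kappa) & (1-\delta)RW\setminus R\cN & (1+\delta)RW & |\sI\cap Rb|\ge\theta|Rb|/2
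\end{array}
\]
In both cases let $V=(X_0\cup Y_0)^c$ and $U=V\cap R\cN$, and freeze all edges without an endpoint in $U$.

\begin{proposition}[No trapping]\label{p:trap}
Fix a case and a small $\kappa$. For every small $\eps$ there are a convex body $\cN\subseteq 2W$ of surface area at most $C\eps$ and a closed ball $b\subseteq\cN$ with the following properties. The ball is disjoint from $W$ in case $(+)$, and interior to $W$ in case $(-)$. For all small $\delta$ and large $R$, whatever the frozen edges and the initial state, the chain of $(X_0,Y_0)$ hits the target within $T=\lceil\exp(\sqrt\eps R^{d-2})\rceil$ steps with probability at least $1/2$.
\end{proposition}

\section{Proofs}

\subsection{Preparations}

A {\it bad cluster} is a $*$-connected component of blocks that are not good. Its {\it filling} is obtained by adding the finite nearest-neighbour components of its complement. For a set $\bA$ of blocks, let $[\bA]$ consist of $\bA$ and all bad clusters whose filling meets or is $*$-adjacent to $\bA$.

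The {\it rim} of a finite cluster $K$ is the set of blocks that meet $K$ and are adjacent to the infinite component of blocks missing $K$. If $K$ is long, then its rim consists of bad blocks. The rim has at least $c|K|^\beta$ blocks, and it is $*$-connected. For this and the other facts on connectedness of boundaries used below, see \cite{Tim}.

\begin{lemma}[Bad blocks]\label{l:blocks}
Let $\bA$ be a finite set of blocks.
\begin{enumerate}
\item[(i)] Let $Z$ be the total size of the bad clusters $\mathbf K$ within block distance $|\mathbf K|$ of $\bA$. Then $|[\bA]|\le|\bA|+Z$ and $\E e^{4Z}\le2^{|\bA|}$. If $|\bA|\le R^C$ and only clusters of size at least $\log^2R$ are counted, then $\E e^{4Z}\le2$. The same holds if the blocks of a fixed set are declared good.
\item[(ii)] Let $\mathbf F$ be a nearest-neighbour component of $[\bA]^c$. All long subgraphs that meet both $\mathbf F$ and $[\bA]$ are joined to each other within $\bigcup_{\sB\in\mathbf F}5\sB$.
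\item[(iii)] Let $S\subseteq D\subseteq\Z^d$. The probability that the clusters $K$ of $S$ in the graph $D$ are finite, touch at most $a$ edges of $\partial D$, and satisfy $\sum|K|^\beta\ge s$, is at most $C^{|S|+a}e^{-cs}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Any $s$ given blocks are all bad with probability at most $\delta_k^s$, where $\delta_k\to0$. Hence $\E e^{4Z}\le\exp\sum_{\mathbf K}(e^4\delta_k)^{|\mathbf K|}$, the sum being over the possible clusters. At most $|\bA|C^s$ of these have size $s$, with $C$ independent of $k$.

(ii) The filling of a bad cluster not contained in $[\bA]$ is not $*$-adjacent to $[\bA]$. A path of blocks in $\mathbf F$ can be rerouted around each maximal such filling, through the connected layer of good blocks surrounding it. So the blocks of $\mathbf F$ adjacent to $[\bA]$ are good, and they are connected by good blocks in $\mathbf F$. Long subgraphs meeting neighbouring good blocks are joined.

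(iii) Closing the touched edges reduces this to $D=\Z^d$, at the price of a factor $(1-p)^{-a}$. The rims of the long clusters lie in $[\bA]$, where $\bA$ consists of the blocks meeting $S$. Each block belongs to at most $k^d$ rims. Now apply (i).
\end{proof}

We also use an elementary count. The number of $j$-point subsets of a cube of side $R^C$ that lie within distance $r$ of some set with at most $P$ vertices and at most $M$ components is at most
\begin{equation}\label{count}
R^{CM}\big(C(r+P/j)\big)^{dj}.
\end{equation}
Indeed, if we list the points along a tour of each component, the increments have total length at most $C(P+jr)$. Note that, by adding straight segments, $[\bA]$ can be included in a set of comparable size with no more components than $\bA$.

\begin{lemma}[Merging clusters]\label{l:merge}
For $S\subseteq Q$, $\ \E[\Psi_m(|\cC(S)|);\cC(S)\subseteq Q]\le R^{C(|S|+1)}\tp(m)$.
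\end{lemma}

\begin{proof}
By opening fewer than $|S|$ edges, we can merge the clusters of $S$ until no two are adjacent. This, and fixing the resulting partition of $S$ and the sizes $x_1\ge x_2\ge\cdots$, costs a factor $R^{C|S|}$. Non-adjacent clusters are determined by disjoint sets of edges, so the resulting event has probability at most $\prod\pi(x_i)$.

By (\ref{wulff}), $\pi(x)\le Ce^{-\lambda x}$ for $x\le0.6R^d$. So if $x_2\le0.6R^d$, then $\Psi_m(\sum x_i)\prod\pi(x_i)\le C^{|S|}\Psi_m(x_1)\pi(x_1)$. Otherwise $\pi(x_1)\pi(x_2)\le\pi(m)$, again by (\ref{wulff}).
\end{proof}

Write $(X,Y)\preceq(X',Y')$ if $X\subseteq X'$ and $Y\supseteq Y'$.

\begin{lemma}[Comparison]\label{l:comp}
Suppose that $(X,Y)\preceq(X',Y')$, and that no edge touching $D\cap D'$ is frozen in either system. If the same fresh variables are used, then the first half-step turns $\sI'\subseteq\sI$ into $\sC'\supseteq\sC$, and the second turns $\sC'\supseteq\sC$ into $\sI'\subseteq\sI$. In particular, under the laws of the systems, $\sI$ stochastically dominates $\sI'$.
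\end{lemma}

\begin{proof}
Take an open path in $\sI^c$ starting in $X\cup G$. Consider its part after the last visit to $X'$, or the whole path if there is no such visit. This part runs in $D\cap D'$ and avoids $\sI'$, so it lies in $\sC'$. The second half-step is symmetric. Both chains converge to their stationary laws, which gives the last claim.
\end{proof}

A {\it labelling} of a finite graph is a map $\sigma$ from its vertices to $\{-2,-1,1,2\}$. Given an independent Bernoulli set $G$ of any fixed density, let
\[
z(\sigma)=\pee\Big(\{\sigma=2\}\cup(\{\sigma=1\}\cap G)\ \nc\ \{\sigma=-2\}\cup(\{\sigma=-1\}\cap G)\Big).
\]
A system is a labelling with values $2$, $1$ and $-2$ on $X$, $D$ and $Y$.

\begin{lemma}[Supermodularity]\label{l:super}
$z(\sigma\vee\sigma')\,z(\sigma\wedge\sigma')\ge z(\sigma)\,z(\sigma')$.
\end{lemma}

\begin{proof}
View $\pee(X\nc Y)$ as a positive function of a vector of types in $\{-,0,+\}$, with $+$ on $X$ and $-$ on $Y$. To show that it is log-supermodular, it suffices to consider two vertices $u,v$ of type $0$ and to move each by one step. Moving $u$ to $+$ or to $-$ amounts to imposing $u\notin\cC(Y)$ or $u\notin\cC(X)$. So the required inequalities are instances of \cite[Theorem 1.5]{BHK}.

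A larger label never produces a smaller type than a smaller label does. Hence the probability of a type given a label is log-supermodular in the pair. Summing over the types preserves log-supermodularity, by the four functions theorem \cite{AD}.
\end{proof}

A {\it witness} for a configuration of a system is a set $S$ with $X\cup G\subseteq S\subseteq Y^c$ such that all edges of $\partial S$ touching $D$ are closed. A configuration is valid if and only if it has a witness. In the next lemma, the ignored edges are given independent Bernoulli states.

\begin{lemma}[Economical witnesses]\label{l:wit}
Let $\bA$ be the set of blocks $\sB$ for which $5\sB$ meets $G\cup\partial X\cup\partial Y$. Every valid configuration has a witness whose boundary lies within distance $3k$ of $[\bA]$.
\end{lemma}

\begin{proof}
Open all edges at distance more than $2k$ from $[\bA]$. Suppose that this creates an open path through $D$ from $X\cup G$ to $Y$. Each excursion of this path from $[\bA]$ that uses a new edge begins and ends with a long old path. By Lemma \ref{l:blocks}(ii), these two were already joined in $D$. This contradicts validity. So we can take for $S$ the set of vertices not joined to $Y$ in the new configuration.
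\end{proof}

\subsection{Holes versus clusters: proof of Proposition \ref{p:hole}}

Write $\Psi=\Psi_m$, $\tp=\tp(m)$ and $I=\cC(Q^c)$. Put $\Pi=\E\Psi(H_Q)$, and note that $H_Q$ is a function of $I$.

\medskip\noindent{\it Step 1: the interface.}
Let $\bA$ consist of the blocks meeting the boundaries of $Q$ and of the convex sets that define $A$ and $U$. Let $\Gamma=[\bA\cup\text{rims of large clusters}]$, and let $\Gamma_U$ be its part within distance $2k$ of $U$. Every block of $\Gamma\setminus[\bA]$ lies in a bad cluster of size at least $cv_R^\beta$. So $\E e^{2|\Gamma|}\le e^{CR^{d-1}}$ by Lemma \ref{l:blocks}(i). Moreover $N=o(|\Gamma|)$ and $\lambda\xi\le CR^{d-1}$. Thus, for $C_1$ large, the complement of
\[
\mathcal G=\{|\Gamma|\le C_1R^{d-1}\}
\]
contributes less than $\tp$ to each expectation below.

In the same way, $|\Gamma_U|>\sqrt\eps R^{d-1}$ implies an event $\mathcal E$ of probability at most $\exp(-c\sqrt\eps R^{d-1})$ that depends only on the edges in the $10k$-neighbourhood $\cN'$ of $R\cN$. To see this, declare the blocks farther than $2k$ from $R\cN$ good, and replace $\bA$ by its $O(\eps R^{d-1})$ blocks near $R\cN$ together with the blocks near the boundary of $R\cN$. Closing $\partial\cN'$ increases $H_Q$ and makes it independent of $\mathcal E$. Hence
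\begin{equation}\label{local}
\E\big[\Psi(H_Q);|\Gamma_U|>\sqrt\eps R^{d-1}\big]\le e^{(C\eps-c\sqrt\eps)R^{d-1}}\,\Pi .
\end{equation}

\noindent{\it Step 2: decomposition of $\xi$.}
Below, $\ell$ runs over the powers of two, and a cluster has {\it class} $\ell$ if its size lies in $[\ell,2\ell)$. Let $\pi_\ell\le Ce^{-c\ell^\beta}$ be the probability that $\cC(0)$ has class $\ell$. For $A'\in\{Q,A,U\}$ and a set $F$, put
\[
\Sigma(A',F)=\sum_{\ell<v_R}\ \sum_{x:\,x+B_{2\ell}\subseteq A'\setminus F}\big(\one\{\cC(x)\text{ has class }\ell\}-\pi_\ell\big).
\]
For deterministic $F$ and $|s|\le R^{-1/2}$,
\begin{equation}\label{mgf}
\E e^{s\Sigma(A',F)}\le e^{Cs^2|A'|}.
\end{equation}
Indeed, split the terms of class $\ell$ into $O(\ell^d)$ families of independent variables, and use H\"older's inequality with weights $c\ell^{-d-1}$. This gives the exponent $Cs^2|A'|\sum\ell^{d+1}\pi_\ell$. The bound (\ref{mgf}) also holds conditionally on $F$ when $F$ is the cluster of a fixed set.

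By Lemma \ref{l:blocks}(ii), a box in $Q$ that meets both $I$ and $\cL$ is within distance $k$ of $\Gamma$. Let $j_\ell$ be the number of small clusters of class $\ell$ within distance $2\ell+k$ of $\Gamma$. By inclusion and exclusion,
\begin{equation}\label{decomp}
\xi(A')\le\big|\Sigma(A',I)+\Sigma(A',\cL)-\Sigma(A',I\cup\cL)\big|+\sum_{\ell<v_R}2\ell j_\ell+C|\Gamma|+1 .
\end{equation}
For $A'=U$ we may replace $\Gamma$ by $\Gamma_U$ here, and $j_\ell$ by $\min(j_\ell,C\ell^d|\Gamma_U|)$.

Let $\rho$ be the largest of the numbers
\[
\lambda|\Sigma(Q,F)|,\quad\lambda|\Sigma(A,F)|,\quad\eps^{-1/2}\lambda|\Sigma(U,F)|,\quad\lambda\ell^{5/4}j_\ell,\quad N\log^2R,
\]
where $F\in\{I,\cL,I\cup\cL\}$ and $\ell<v_R$. There is a $C_2\ge1$ such that, for $r\ge R^{d-2}$, all of $\lambda\xi(A')$ and $N$ are at most $C_2r$ on $\mathcal G\cap\{\rho<r+1\}$.

\medskip\noindent{\it Step 3: $\rho$ is rarely large.}
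We claim that there is a $C_*$, independent of $\eps$, such that
\begin{equation}\label{claim}
\E\big[\Psi(|\cL|);\ \mathcal G,\ r\le\rho<r+1\big]\le e^{-5C_2r}(\Pi+\tp)\qquad\text{for }r\ge C_*R^{d-2}.
\end{equation}
On this event $R^{CN}=e^{o(r)}$, so we may fix one vertex, a {\it seed}, in each large cluster. We then have two ways to use a conditional probability bound $q$. If it holds given $I$, we use $\Psi(|\cL|)\le e^{C_2r}\Psi(H_Q)$ and get a contribution $e^{C_2r+o(r)}q\,\Pi$. If it holds given the clusters of the seeds, Lemma \ref{l:merge} gives a contribution $e^{o(r)}q\,\tp$.

Suppose that $\rho$ is attained by one of the sums $\Sigma$. Since $|U|\le C\eps R^d$, (\ref{mgf}) gives $q\le2\exp(-C_3r+CC_3^2R^{d-2})$ for any constant $C_3$. This suffices when $C_3$, and then $C_*$, are large.

In the two remaining cases we find $j$ distinct clusters of one class $\ell$, where $\ell$ is large and $r=o(j\ell^{1/3})$, whose seeds can be chosen in $\exp(o_\ell(1)j\ell^{1/3}+o(r))$ ways.
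\begin{itemize}
\item Suppose $\rho=\lambda\ell^{5/4}j_\ell$, and take $j=j_\ell$. As $j\le C\ell^dR^{d-1}$, the class $\ell$ is large when $C_*$ is. As $R^{d-1}/j\le C\ell^{5/4}$, (\ref{count}) bounds the number of choices by $\ell^{Cj}e^{o(r)}$. Also $j\ell^{1/3}\ge crR/v_R$.
\item Suppose $\rho=N\log^2R$. Some class $\ell\ge v_R$ contains $j\ge cN/\log R$ clusters, and then $j\ell^{1/3}\ge cr\log R$. Here $j\to\infty$, so that $\ell=o(R^d)$.
\end{itemize}
It therefore suffices to gain a factor $\exp(-cj\ell^{1/3})$ for fixed seeds. A {\it contact} of one of these $j$ clusters is an edge joining it to another cluster that is large. Let $c_1$ be a small constant.

(a) Suppose that at least half of the $j$ clusters have at most $c_1\ell^\beta$ contacts. Let $S$ be their seeds, and $S'$ the seeds of the other large clusters. Given $\cC(S')$, Lemma \ref{l:blocks}(iii) with $D=\cC(S')^c$ bounds the probability by $e^{-cj\ell^\beta}$. Further, $\Psi(|\cL|)\le e^{2\lambda j\ell}\Psi(|\cC(S')|)$ and $\lambda\ell=o(\ell^\beta)$. Now apply Lemma \ref{l:merge} to $S'$.

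(b) Otherwise, by considering a random subfamily, we find a set $S$ of at most $j$ of the seeds such that at least $a=cj\ell^\beta$ edges join $\cC(S)$ to $\cC(S')$. Here again $S'$ consists of the seeds of the other large clusters. Condition on $I$, and argue as in \cite{AKN}. Explore $\cC(S)$ in $I^c$, and add up $\omega_e-p$ over the revealed edges, where $\omega_e$ is the indicator that $e$ is open. Then do the same after first exploring $\cC(S')$. Both sums are martingales with at most $Cj\ell$ steps. They differ by at least $pa$, because the second omits exactly the closed edges between the two sets. By Azuma's inequality this has probability at most $4\exp(-cj\ell^{2\beta-1})$, and $2\beta-1\ge1/3$. This proves (\ref{claim}).

\medskip\noindent{\it Step 4: conclusion.}
By Lemma \ref{l:merge}, $\E[\Psi(|\cL|);\rho\le C_*R^{d-2}+1]\le e^{o(R^{d-2})}\tp$. Together with (\ref{claim}), this gives
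\[
\E[\Psi(|\cL|)e^{\lambda\xi(A')}]\le e^{CR^{d-2}}\tp+\Pi/2 .
\]
For $A'=Q$ the left side is at least $\Pi$. Hence $\Pi\le e^{CR^{d-2}}\tp$, and (\ref{crude}) follows.

After enlarging $C_*$, (\ref{claim}) and (\ref{local}) allow us to assume in (\ref{fine}) that $\rho\le C_*R^{d-2}$ and $|\Gamma_U|\le\sqrt\eps R^{d-1}$. Then $N=o(R^{d-2})$, and by (\ref{decomp})
\[
\xi(U)\le CR^{d-1}\Big(\sqrt\eps+\sum_\ell\min(\ell^{-1/4},\ell^{d+1}\sqrt\eps)\Big).
\]
The last factor tends to zero with $\eps$. \qed

\subsection{Confinement: proof of Proposition \ref{p:conf}}

Let $W_t=(R+C_4t)W$ for $t\in\Z$, with $C_4$ so large that consecutive boundaries are at distance at least $4$. Take $\delta_2\ll\delta_1\ll\delta$. We make one cut outside $RW$ and one inside.

By (W3), there is a vertex $o$ such that, with probability at least $R^{-C}\pi(n)$, the cluster $K=\cC(o)$ has size at least $n$ and $|K\setminus RW|\le\delta_2R^d$. For $t\ge0$ with $W_t\subseteq2RW$, let $v_t=|K\setminus W_t|$, and let $a_t$ be the number of edges of $\partial W_t$ touching $K$.

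Fix these $a_t=a$ edges, their endpoints in $K$, and $v_t=v$. Outside $W_t$ we then see an event of probability at most $C^ae^{-cv^\beta}$, by Lemma \ref{l:blocks}(iii). Inside $W_t$ we see an independent event which, once the $a$ edges are closed, implies $|\cL|\ge n-v-av_R$. We bound its probability by (\ref{holetail}), and note that $\lambda v\le cv^\beta/2$ for small $\delta_2$. Summing over the choices, we may assume at the loss of a factor two in probability that, for all $t$,
\begin{equation}\label{dg}
v_t^\beta\le Ca_t\log(CR^{d-1}/a_t)+CR^{d-2}.
\end{equation}

Let $y_t=v_t/R^d$ and $\beta'=\beta/(1-\frac1{2d})<1$. We have $v_{t-1}-v_{t+1}\ge ca_t$. As long as $y_t^\beta\ge2C/R$, (\ref{dg}) thus gives $y_{t-1}-y_{t+1}\ge cy_{t+1}^{\beta'}/R$. So in two steps either $y$ halves or $y^{1-\beta'}$ decreases by $c/R$. Hence $v_t\le CR^{d-1/\beta}$ after $C\delta_2^{1-\beta'}R$ steps. Averaging over the subsequent levels, we find a $t$ with
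\[
W_t\subseteq A:=(1+\delta_1)RW,\qquad v_t=O(R^{d-1-1/(d-1)}),\qquad a_t=O(R^{d-2-1/(d-1)}).
\]
Closing these $a_t$ edges costs a factor $R^{Ca_t}=e^{o(R^{d-2})}$. Therefore $|\cL_A|\ge n-o(R^{d-1})$ with probability at least $e^{-o(R^{d-2})}\pi(n)$.

By (\ref{crude}), we may assume in addition that $H_A\ge n-CR^{d-1}$. Then $I=\cC(A^c)$ has at most $C\delta_1R^d$ vertices in $A$. Now let $v_t=|I\cap W_{-t}|$, and let $a_t$ count the edges of $\partial W_{-t}$ touching $I$. Lemma \ref{l:blocks}(iii) applies inside $W_{-t}$. The event outside $W_{-t}$ still implies $H_A\ge n-CR^{d-1}$ once the $a_t$ edges are closed. So (\ref{dg}) holds again. As before, at a cost $e^{o(R^{d-2})}$ we can cut $I$ along some $\partial W_{-t}$ with $W_{-t}\supseteq(1-\delta)RW$. This does not decrease $\cL_A$. \qed

\subsection{The shape: proof of Proposition \ref{p:poly}}

We first show that, at a suitable scale, a surface of bounded area carries little information per cell.

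\begin{lemma}[Coding surfaces]\label{l:code}
Given $P_0,\eps,\ell_*>0$, there is a finite list of integers $\ell\ge\ell_*$ with the following property. For large $L$, there are families $\mathcal F_\ell$ of subsets of $\Z^d$, with $\log|\mathcal F_\ell|\le\eps(L/\ell)^{d-1}$, that approximate every $S\subseteq[-P_0L,P_0L]^d$ whose boundary lies in a connected set of at most $P=P_0L^{d-1}$ vertices. Namely, $|S\triangle D|\le\eps\ell L^{d-1}$ for some $\ell$ in the list and some $D\in\mathcal F_\ell$.
\end{lemma}

\begin{proof}
Call $E\subseteq\R^d$ an $r$-minimizer if $\mathrm{Per}(E)\le\mathrm{Per}(E')+|E\triangle E'|/r$ for all compact perturbations $E'$. We use the following facts from \cite[Chapters 21 and 26]{Mag}. The $1$-minimizers satisfy uniform upper and lower density estimates for the perimeter. They form a compact family in $L^1_{\rm loc}$, on which the perimeter measure is weakly continuous. The boundary of each is regular outside a closed set of zero area. Near a regular point, the boundaries of all sufficiently close $1$-minimizers are graphs with bounded $C^{1,1/4}$ norm.

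It follows that the restrictions of $1$-minimizers to the unit cube have an $\alpha$-net in $L^1$ of cardinality
\begin{equation}\label{net}
\exp(o(\alpha^{1-d})),\qquad\alpha\to0 .
\end{equation}
Indeed, fix $\zeta>0$. By compactness we may work in a neighbourhood of one minimizer, in which all but $\zeta$ of the perimeter lies on finitely many such graphs. The graphs are described to accuracy $\alpha$ by $O(\alpha^{-4(d-1)/5})$ bits. The rest of the boundary meets at most $C\zeta2^{i(d-1)}$ dyadic cubes of side $2^{-i}$, for large $i$. By successive refinement it is described by $C\zeta\alpha^{1-d}+O(1)$ bits.

Now view $S$ as a union of unit cubes, and let $f(r)=\min_E(\mathrm{Per}(E)+|E\triangle S|/r)$. This function is nonincreasing, with values in $[0,CP]$. Take $r_1$ large and $r_{i+1}=r_i\log^4r_i$. Since $\sum1/\log r_i=\infty$, some $r=r_i$ in a finite list, independent of $S$ and $L$, satisfies
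\[
f(r_i)-f(r_{i+1})\le\alpha P/\log r .
\]
Let $E$ attain $f(r)$. Using $E$ as a competitor for $f(r_{i+1})$ shows that $|E\triangle S|\le2\alpha rP$. Also $E$ is an $r$-minimizer, so $\partial E$ meets at most $CPr^{1-d}$ cubes of a grid of mesh $r$.

Group these cubes into $*$-components. Making $E$ constant on the fillings of the components with at most $\log^2r$ cubes improves the competitor for $f(r_{i+1})$ by at least $cr^{d-1}$ per component. So there are at most $CPr^{1-d}/\log r$ components in all. Each is within distance $Cr$ of $\partial S$. This is because $E$ agrees with $S$ on any ball of radius more than $dr$ on which $S$ is constant, as one sees by adding the ball to $E$ or removing it.

By (\ref{count}), there are at most $\exp(CPr^{1-d})$ choices for the cubes and for $E$ outside them. With (\ref{net}), we describe $S$ up to volume $C\alpha rP$ using $o(\alpha^{1-d})Pr^{1-d}$ bits. Take $\ell=\lceil C\alpha rP_0/\eps\rceil$, with $\alpha$ small and $r_1$ large, and let $\mathcal F_\ell$ contain one set $S$ for each description.
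\end{proof}

Suppose that $W$ is a polytope. Then $\tau$ is linear on an open cone. Such a cone contains a basis $n_1,\dots,n_d$ of $\Z^d$. We use the coordinates $y_i=n_i\cdot x$, in which the lattice is again $\Z^d$, the edges have bounded length, and
\begin{equation}\label{linear}
\tau(\one)=\tau(e_1)+\dots+\tau(e_d),\qquad\one=(1,\dots,1).
\end{equation}
Fix a small $\eps$. We shall choose $1\ll\ell\ll w\ll M\ll L$, and use ghosts of density $\ell^{-d}$. Put $w'=2w+2$. For a down-set $D\subseteq\Z^d$, let $\sigma_D$ be the labelling with
\[
\{\sigma_D=2\}=D-w'\one,\qquad\{\sigma_D\ge1\}=D,\qquad\{\sigma_D\ge-1\}=D+w'\one .
\]
Let $E_x(\sigma)=-\log z(\sigma)$, computed in the {\it window} $x+[0,M)^d$, and write $E_x(D)=E_x(\sigma_D)$. By Lemma \ref{l:super}, this {\it energy} is submodular in $\sigma$ and in $D$. Put $t_i=M^{-d}\sum_{s\in\Z}E_0(\{y_i\le s\})$.

\medskip\noindent{\it Step 1: flat surfaces.}
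We claim that $\ell$ can be chosen from the list of Lemma \ref{l:code}, with $w$ and then $M$ as large as we like, so that
\begin{equation}\label{flat}
\textstyle\sum_it_i\le\sum_i\tau(e_i)+4\eps\ell^{1-d}.
\end{equation}
For each $i$, take a slab with base of side $L$ and half-width $w$ in direction $e_i$, the slabs being disjoint. Consider the event that no slab is crossed and that their lateral boundaries are closed. By Lemmas \ref{l:wit} and \ref{l:blocks}(i), there is a $P_0$, independent of $w$, such that on most of this event the union $S$ of suitable witnesses satisfies the hypothesis of Lemma \ref{l:code}. Fix the most likely $\ell$ and $D$.

Label the vertices below each slab by $2$ and those above it by $-2$. Label those inside by $1$ or $-1$, according to whether they lie in $D$. The event defining $z$ occurs if $S\triangle D$ contains no ghost. By (W1), for large $w$ we obtain labellings $\sigma_i$ of the $d$ columns through the slabs such that
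\[
\textstyle-\sum_i\log z(\sigma_i)\le\big(\sum_i\tau(e_i)+4\eps\ell^{1-d}\big)L^{d-1}.
\]

Let $\mathcal X$ be the box of those $x$ whose window lies in the $i$-th column and whose height differs by at most $10M$ from that of the slab. By independence, $\sum_{x\in\mathcal X}E_x(\sigma_i)\le-M^d\log z(\sigma_i)$. The left side is the total energy of the translates $\sigma_i(x+\cdot)$ in the window at $0$. Sort these translates pointwise, by repeatedly replacing two of them by their maximum and minimum. This does not increase the total energy.

Let $a\sim L^{d-1}$ be the size of a cross-section of $\mathcal X$. For each threshold, the number of translates exceeding it at the vertex $y$ equals a constant minus $ay_i$, up to $O(L^{d-2})$. So all but $O(L^{d-2})$ of the sorted labellings are nonincreasing functions of $y_i$ alone. They take the values $\pm1$ on at most $w'$ layers, and each relevant position of the sign change occurs $(1+o(1))a$ times. Weakening labels from $\pm2$ to $\pm1$ lowers the energy. Thus the total energy is at least $(1+o(1))aM^dt_i$, and (\ref{flat}) follows as $L\to\infty$.

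\medskip\noindent{\it Step 2: rounding a corner costs nothing.}
Let $O_r=(-\infty,0]^r$ and let $L'$ be very large. For a down-set $D\subseteq O_r$ with $O_r\setminus D\subseteq(-2L,0]^r$, put
\[
\mathsf E_r(D)=\sum_{x\in[-L',\infty)^r}E_{(x,0)}(D\times\Z^{d-r}).
\]
The same formula defines $\mathsf E_r$ on all down-sets in $O_r$, and the sum is finite. We claim that $\mathsf E_r(D)\le\mathsf E_r(O_r)$. For $r=0$ both sides vanish.

For $r\ge1$, let $D_j\subseteq O_{r-1}$ be the slice of $D$ at height $j\in(-2L,0]$. By submodularity, and then translation invariance,
\begin{align*}
\mathsf E_r(D\cap\{y_r\le j\})-\mathsf E_r(D\cap\{y_r<j\})
&\le\mathsf E_r(D_j\times(-\infty,j])-\mathsf E_r(D_j\times(-\infty,j-1])\\
&=\mathsf E_{r-1}(D_j).
\end{align*}
There is equality if $D=O_r$. The claim follows by induction and summation over $j$.

\medskip\noindent{\it Step 3: staircases.}
Let $L$ be a multiple of $\ell$, and put
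\[
K=(L/\ell)^{d-1},\qquad\mathsf T=\tau(\one)L^{d-1}/(d-1)!,\qquad\Delta=\{y\le0:\textstyle\sum y_i=-L\}.
\]
Let $\mathcal P=\{y+s\one:y\in\Delta,|s|\le4w'\}$. Its top and bottom are the parts with $s\ge3w'$ and $s\le-3w'$. Let $I$ and $I'$ be their clusters in $\mathcal P$. By (W1),
\begin{equation}\label{upper}
\pee(I\cap I'=\varnothing)\le e^{-\mathsf T+o(K)}.
\end{equation}
A {\it cell} is a cube $\ell v+(-\ell,0]^d$ with $v\in O_d$. A {\it staircase} consists of all cells with $\sum v_i<-L/\ell$, and any set of cells in $\mathcal P$ with $\sum v_i=-L/\ell$. It is a down-set. By a greedy choice, there is a family $\mathcal D$ of $\lfloor e^{c_2K}\rfloor$ staircases, any two of which differ in at least $c_2K$ cells.

Fix $D\in\mathcal D$. By Step 2, (\ref{flat}) and (\ref{linear}), the windows meeting $\mathcal P$ have total energy at most $M^d(\mathsf T+C\eps K)$. They form $M^d$ tilings. The events in the tiles of one tiling imply the event in $\mathcal P$, if we close the edges between tiles that touch a label $\pm1$. On average there are $O(wL^{d-1}/M)\le\eps K$ such edges. So $z(\sigma_D)\ge e^{-\mathsf T-C\eps K}$ in $\mathcal P$.

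Given the edges, the event defining $z(\sigma_D)$ requires $I\cap I'=\varnothing$, and has probability at most $\exp(-\ell^{-d}(|I\cap D|+|I'\setminus D|))$. Let $\mathcal A_D$ be the event that $I\cap I'=\varnothing$, that the lateral boundary of $\mathcal P$ is closed, and that
\[
|I\cap D|+|I'\setminus D|\le C_5\eps\ell L^{d-1}.
\]
In view of (\ref{upper}), for $C_5$ large we get $\pee(\mathcal A_D)\ge e^{-\mathsf T-C\eps K}$.

\medskip\noindent{\it Step 4: these events are almost disjoint.}
Suppose that $\mathcal A_D\cap\mathcal A_{D'}$ occurs, with $D\ne D'$. By averaging, there is a $t\le\ell/4$ such that $I$ touches at most $C\eps L^{d-1}$ boundary edges of $D^t=(D\cup D')-t\one$. Closing these separates the top from the bottom. So the edges outside $D^t$ realize an event of probability at most $e^{-\mathsf T+C\eps L^{d-1}}$.

Every infinite open path in $D^t$ from a cell of $D\triangle D'$ visits the bottom. So at most $C\eps\ell L^{d-1}$ vertices of these cells lie in infinite clusters of $D^t$. We bound the probability of this independent event using blocks in the new coordinates. We keep their side $k$ fixed, and let long mean of diameter at least $k/2$. Such blocks are again good with probability close to one.

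The cells of $D\triangle D'$ have disjoint projections along $e_1$, and each contains a cube of side $\ell/2$ in $D^t$. Consider the cross-sections of these cubes orthogonal to $e_1$, at a common relative height. Together they consist of $J\ge cL^{d-1}$ blocks. For some height, at least half of these blocks meet no infinite cluster of $D^t$.

The blocks $\sB$ with $5\sB\subseteq D^t$ form a down-set, whose cycles are generated by squares. By \cite{Tim}, each of our $J/2$ blocks is separated from infinity in this down-set by a $*$-connected set of bad blocks. That set meets the rays from the block in directions $-e_1$ and $-e_2$. Hence its distance from the block is at most its size, and the union of these sets has at least $J/2$ blocks. By Lemma \ref{l:blocks}(i), this has probability at most $2^Je^{-2J}$. For small $\eps$ we conclude that
\[
\pee(\mathcal A_D\cap\mathcal A_{D'})\le e^{-\mathsf T-cL^{d-1}}.
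\]
For $\ell_*$ large, Bonferroni's inequality now gives $\pee(\bigcup_{\mathcal D}\mathcal A_D)\ge e^{-\mathsf T+(c_2-C\eps)K}$. For small $\eps$, this contradicts (\ref{upper}). \qed

\subsection{No trapping: proof of Proposition \ref{p:trap}}

\noindent{\it Step 1: the sliding droplet.}
A boundary point of $W$ is {\it smooth} if it has a unique supporting hyperplane. Smooth points are dense in the boundary, and only finitely many facets contain a $(d-1)$-dimensional ball of a given radius. So by Proposition \ref{p:poly} there is a smooth point $o$, with outer normal $\nu$, whose face $F$ lies within distance $\eps$ of an affine subspace of dimension $d-2$. Let $\cN$ be the $\eps$-neighbourhood of $F$.

Choose a signed coordinate vector $e$ with $e\cdot\nu>0$. Then $o-te$ is interior to $W$ for small $t>0$. With a small $\alpha>0$, we define $K'\subseteq K$ as follows.
\begin{itemize}
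\item[$(+)$] Let $W_1=o+(1-\kappa)(W-o)$. It meets the boundary of $W$ only in $F$, and $W_1-te$ is interior to $W$ for small $t>0$. Put
\[
K=W_1+[-\alpha,0]e,\qquad K'=\{x\in K:(o-x)\cdot\nu\ge\alpha\,e\cdot\nu/2\}.
\]
Then $K\subseteq W$, and $K'$ is interior to $W$.
\item[$(-)$] Let $W_1=o+(1+\kappa)(W-o)$. Its boundary meets $W$ only in $F$, at smooth points, and $W$ is interior to $W_1+te$ for small $t>0$. Put
\[
K'=W_1,\qquad K=W_1\cup\big(\{x\in W_1:\mathrm{dist}(x,F)\le\alpha\}+[0,\alpha]e\big).
\]
Then $W$ is interior to $K$.
\end{itemize}
For small $s>0$ and $|j|\le sR$, let $\sigma_j$ be the system $(RK'+je,(RK+je)^c)$, without frozen edges. Choose $b$ in the interior of $(W_1+se)\setminus W$ in case $(+)$, and of $W\setminus(W_1-se)$ in case $(-)$.

Call a system without frozen edges {\it admissible} if its free set lies in $R\cN$, and it is $\preceq(X_0,Y_0)$ in case $(+)$, or $\succeq(X_0,Y_0)$ in case $(-)$. We turn its states into states of $(X_0,Y_0)$ by
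\[
\hat\sI=(\sI\cup Y_0)\setminus X_0,\qquad\hat\sC=(\sC\cup X_0)\setminus Y_0 .
\]
If $\delta\ll s\ll\alpha\ll\eps$, then:
\begin{enumerate}
\item[(a)] every $\sigma_j$ is admissible, and its free set is at distance of order $R$ from $(R\cN)^c$;
\item[(b)] $\sigma_j\le\sigma_{j+1}$ as labellings, within distance $2$ of their free sets;
\item[(c)] at one end of the range of $j$, $\hat\sI$ is always $X_0^c$ in case $(+)$, and always $Y_0$ in case $(-)$;
\item[(d)] at the other end, $\hat\sI$ is in the target with probability $1-o(1)$.
\end{enumerate}
The first three properties are built into the construction. For (b) in case $(-)$, note that all normals of $W_1$ near $F$ are close to $\nu$.

To prove (d), translate back by $je$, and compare by Lemma \ref{l:comp} with a system whose free set is a thin shell. In case $(+)$, its set $Y^c$ is $A=RW_1$, and its $X$ is a concentric copy of ratio $1-\kappa'$. In case $(-)$, its $X$ is $RW_1$, and $Y^c=A$ is a concentric copy of ratio $1+\kappa'$. Here $\alpha\ll\kappa'\ll\kappa$. The law of the edges is proportional to $e^{hH_A}\one\{X\nc Y\}\,d\pee$.

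Let $g(y)=hRy-\eta y^\beta$, and let $y_1=(1\mp\kappa)^d$ in case $(\pm)$. On $\{X\nc Y\}$ we have $H_A/R^d=y_1+O(\kappa')$. In this range, $g$ is strictly increasing in case $(+)$ and strictly decreasing in case $(-)$. By (\ref{holetail}), the value $H_A=yR^d$ has weight at most $\exp((g(y)+o(1))R^{d-1})$.

In case $(+)$, (W2) for an arbitrarily thin shell shows that the total weight is at least $\exp((g(y_1)-o(1))R^{d-1})$. Hence $|\sI\cap RW_1|=o(R^d)$ in probability, which gives (d).

In case $(-)$, Harris' inequality shows that $\sI$ has density at most $\theta+o(1)$ in any fixed macroscopic part of the shell. This holds both under the law of the system and under $\pee(\,\cdot\mid X\nc Y)$. With (W2), the latter gives the same lower bound on the total weight. Hence $H_A\le(y_1+o(1))R^d$ in probability. So the density of $\sI$ is $\theta+o(1)$ throughout the shell, which gives (d).

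\medskip\noindent{\it Step 2: an almost invariant function.}
For the chain of $(X_0,Y_0)$, with kernel $P_0$, let
\[
\phi(\sI)=\frac1T\sum_{t=0}^{T-1}\pee_{\sI}(\text{the target is hit by time }t).
\]
Let $\psi(\sC)$ be the mean of $\phi$ after the half-step from $\sC$. Both functions are monotone by Lemma \ref{l:comp}. Also $\phi=1$ on the target, and $P_0\phi\le\phi+1/T$.

For an admissible system $\sigma$, abbreviate $\phi=\phi(\hat\sI)$ and $\psi=\psi(\hat\sC)$. By Lemma \ref{l:comp}, $\E_\sigma[\phi\mid\sC]\le\psi$ and $\E_\sigma[\psi\mid\sI]\le\phi+1/T$. Therefore
\begin{equation}\label{dirichlet}
\E_\sigma(\phi-\psi)^2=\E_\sigma[(1-\psi)(\phi-\psi)]+\E_\sigma[(1-\phi)(\psi-\phi)]\le1/T .
\end{equation}
An {\it elementary move} between valid configurations of admissible systems is of one of two kinds. Either one variable is changed, or the label is changed at a vertex that has no ghost and no open edge. Such a move leaves $\hat\sI$ or $\hat\sC$ unchanged. (A vertex that passes directly between $X$ and $Y$ lies in $X_0\cup Y_0$.) So the move changes $\phi$ by at most the sum of the values of $|\phi-\psi|$ before and after it.

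We shall show that
\begin{equation}\label{slide}
|\E_{\sigma_j}\phi-\E_{\sigma_{j+1}}\phi|=o(1/R).
\end{equation}
By (c) and (d), the minimum of $\phi$ is then $1-o(1)$, which proves the proposition.

\medskip\noindent{\it Step 3: cheap seams.}
Write $\sigma=\sigma_j=(X,Y)$, and let $\zeta$ have the law of $\sigma$. Let $a=C_6\eps\log(1/\eps)R^{d-2}$. The {\it seam} of a set $J$ consists of the variables in $R\cN$ within distance $2$ of $\partial J$. Call $J$ {\it cheap} if its seam has at most $aR$ variables, and $\zeta$ has a witness $S$ such that at most $a$ edges of $\partial S\cup\partial X\cup\partial Y$ lie in $R\cN$ within distance $4$ of $\partial J$.

Take the witness of Lemma \ref{l:wit}, and a cube $Q'$ of side $r\in[R^{1/(2d)},R]$. Closing $\partial(Q'\cap D)$ removes all constraints on the variables inside. So their law has density at most $e^{Cr^{d-1}}$ with respect to the product law. Since $hr^d\le Cr^{d-1}$, Lemma \ref{l:blocks}(i), applied within $Q'$, shows that $\partial S\cup\partial X\cup\partial Y$ has at most $Cr^{d-1}$ edges in $Q'$, except with probability $e^{-r^{d-1}}$. Assume that this holds for all such cubes meeting $R\cN$. By the choice of $F$, a cube of side $r\ge R^{1/(2d)}$ then contains at most $C\min(r,\eps R)r^{d-2}$ of these edges in $R\cN$.

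Cut $Q$ recursively down to single vertices. At each stage, cut across a longest side, within its middle third, at the place with the fewest such edges nearby. A cut in a box of diameter $r$ is near at most $C\min(r,\eps R)r^{d-3}$ of these edges if $r\ge R^{1/(2d)}$, and near at most $Cr^{d-1}$ of them in any case.

Order the vertices of $Q$ as the leaves of the resulting tree. The boundary in $Q$ of an initial segment lies in the cuts along one branch. Summing the bounds along the branch, we see that all initial segments are cheap, provided that $C_6$ is large. Only $R^{C\log R}$ sets can arise as such initial segments. We may therefore discard those that are cheap with probability less than $e^{-a}$. Thus, with probability $1-o(1/R)$, there is a chain from $\varnothing$ to $Q$ of cheap, undiscarded sets, growing by one vertex at a time.

\medskip\noindent{\it Step 4: partial shifts.}
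Let $\sigma^J$ equal $\sigma_{j+1}$ on $J$ and $\sigma_j$ elsewhere. This system is admissible. Let $Z^J$ be its probability of validity, and put $Z=Z^\varnothing=Z^Q$. Define a configuration $\zeta^J$ off the seam, by shifting $\zeta$ by $e$ inside $J$ and keeping it unchanged outside $J$.

If $J$ is cheap, then $((S+e)\cap J)\cup(S\setminus J)$ is a witness as soon as $O(a)$ specified edges of the seam are closed and the seam has no ghosts. This has probability at least $e^{-Ca}$. The same applies to $J^c$. So $Z^J,Z^{J^c}\ge e^{-Ca}Z$ for undiscarded $J$.

Next apply Lemma \ref{l:super} to the graph formed by the edges touching the free set of $\sigma_j$ or of $\sigma_{j+1}$. By (b), the maximum and minimum of $\sigma^J$ and $\sigma^{J^c}$ on this graph are $\sigma_{j+1}$ and $\sigma_j$. The factors $1-p$ due to edges between labels $2$ and $-2$ cancel, except for $O(a)$ edges of $\partial J$. This gives $Z^JZ^{J^c}\le e^{Ca}Z^2$, and so
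\[
Z^J\le e^{Ca}Z .
\]
Complete $\zeta^J$ on the seam according to the conditional law of $\sigma^J$. On the event that $J$ is cheap, the law of $\zeta^J$ then has density at most $e^{Ca}$ with respect to the law of $\sigma^J$.

Finally, let $J'=J\cup\{x\}$, and suppose that both sets are cheap and undiscarded. Then $\zeta^J$ and $\zeta^{J'}$ agree off the union of the two seams. Moreover, there is a set $\mathsf Z$ of seam variables, including those at $x$, with the following properties. It is switched off with probability at least $e^{-Ca}$. When it is switched off, the configuration is valid for both systems, whatever the other seam variables are. We choose $\mathsf Z$ as a function of the variables off the seams only.

Start from the law of $\sigma^J$, restricted to the event that such a $\mathsf Z$ exists. Switch off the variables of $\mathsf Z$ one by one. Then replace the other seam variables one by one by independent copies. All intermediate laws have density at most $e^{Ca}$ with respect to the law of $\sigma^J$. Do the same from $\sigma^{J'}$, with the same copies. The two end points then differ only in the label of $x$. All these moves are elementary, and there are at most $R^C$ of them. By (\ref{dirichlet}) and the density bounds,
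\[
\E\big[|\phi(\zeta^J)-\phi(\zeta^{J'})|;\ J,J'\text{ cheap}\big]\le e^{Ca}T^{-1/2}.
\]
For small $\eps$ this is at most $T^{-1/4}$. Since $\zeta^\varnothing$ and $\zeta^Q$ have the laws of $\sigma_j$ and $\sigma_{j+1}$, summing over the $R^{C\log R}$ pairs proves (\ref{slide}). \qed

\subsection{Proof of Theorems \ref{t:ratio} and \ref{t:gumbel}}

\begin{lemma}[Adding or removing a layer]\label{l:key}
If $n$ is regular and $t\in\R$, then
\[
\tp(n+tR^{d-1})\ge\pi(n)\exp\big(-(\beta\eta t+o(1))R^{d-2}\big).
\]
\end{lemma}

\begin{proof}
Let $t\ne0$ and $m=n+tR^{d-1}$. Use the case of Section \ref{s:chain} given by the sign of $t$, with $\kappa$ so small that $h\le\lambda$. Below, $\gamma$ denotes various quantities that tend to zero with $\eps$. Let $\cL_0=\cL_{Y_0^c}$, and put
\[
H=|\cL_0|+(\text{total size of the small clusters meeting $U$ but not $Y_0$})-(1-\theta)|U| .
\]
Then $\big|H-|\cL_0|\big|\le\xi(U)$. On $\{X_0\nc Y_0\}$, the sum $H+|\sI\cap V|$ depends only on the edges without an endpoint in $U$.

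Let $\mu$ be the measure $e^{hH}\one\{X_0\nc Y_0\}\,d\pee$, with ghosts added independently on $V\setminus\sI$. Given the edges without an endpoint in $U$, it is proportional to the law of the system $(X_0,Y_0)$. So both half-steps preserve $\mu$.

\smallskip{\it The starting set.}
Let $\mathcal S$ be the event that (\ref{conf}) holds and $n-\gamma R^{d-1}\le H\le(1+\delta)n$. By Proposition \ref{p:conf} and (\ref{fine}), $\pee(\mathcal S)\ge e^{-o(R^{d-2})}\pi(n)$. In case $(-)$ we have $H\ge m$ on $\mathcal S$, for small $\eps$. In case $(+)$, if $H\ge m$ on half of $\mathcal S$, then (\ref{fine}) gives $\tp(m)\ge e^{-\gamma R^{d-2}}\pi(n)$, which is more than we need. So in this case we may add the condition $H<m$ to $\mathcal S$. In both cases
\[
\mu(\mathcal S)\ge e^{hn-\gamma R^{d-2}}\pi(n).
\]

\smallskip{\it Hitting the target forces $H$ to cross $m$.}
Start the chain from $\mu(\,\cdot\mid\mathcal S)$. In case $(-)$, initially $|\sI\cap V|\le C\delta R^d$. So in the target $H\le n+C\delta R^d-\theta|Rb|/2<m$, for small $\delta$.

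In case $(+)$, (\ref{conf}) shows that the conserved quantity $H+|\sI\cap V|$ is at least $n+\theta|U|-C\delta R^d$. Let $\mathcal B'$ be the event that $\sI$ has more than $\theta|U\setminus Rb|+\delta R^d$ vertices in $U\setminus Rb$. Counting the vertices whose cluster has diameter above a large constant, we see that $\mu(\mathcal B')\le e^{-c_\delta R^d}$. In the target and outside $\mathcal B'$, we have $H\ge n+\theta|Rb|/2-C\delta R^d>m$.

\smallskip{\it The bottleneck.}
The first half-step preserves $H$, and the second preserves $H^*=|\cL_0\cap\sC|$. To make $H$ cross $m$, the chain must therefore visit
\[
\mathcal B=\{H<m\le H^*\}\cup\{H^*<m\le H\}.
\]
By Proposition \ref{p:trap} and stationarity, $\mu(\mathcal B)\ge\mu(\mathcal S)/(CT)$.

The first part of $\mathcal B$ has measure at most $e^{hm}\pee(|\cL|\ge m)$. For the second part, note that given the edges, each cluster $K$ of $\cL_0$ fails to be in $\sC$ with probability at most $e^{-h|K|}$, independently. So $H^*<m$ has conditional probability at most $2^Ne^{-h(|\cL_0|-m)}$. By (\ref{fine}),
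\[
\mu(\mathcal B)\le2e^{hm}\,\E\big[\Psi_m(|\cL|)e^{2\lambda\xi(U)}2^N\big]\le e^{hm+\gamma R^{d-2}}\tp(m).
\]
Hence $\tp(m)\ge\pi(n)\exp(-h(m-n)-\gamma R^{d-2})$. Let $\eps\to0$ and then $\kappa\to0$.
\end{proof}

\noindent{\bf Proof of (\ref{layer}).}
Let $m\sim R^d$, and let $x\le m$ attain the maximum defining $\tp(m)$. Then $\tp(y)=\pi(x)e^{-\lambda(y-x)}$ for $x\le y\le m$. In particular, $x$ is regular. Since $\lambda R>\beta\eta$, Lemma \ref{l:key} forces $m-x=o(R^{d-1})$. Thus $\tp(m)\le\pi(m-o(R^{d-1}))$ whenever $m\sim R^d$. It follows that, for every $t>0$ and large $R$,
\[
\pi(m)\ge\tp(m+tR^{d-1})\ge e^{-CtR^{d-2}}\tp(m).
\]
So every sequence $m\sim R^d$ is regular. Lemma \ref{l:key} now gives the lower bound in (\ref{layer}). Applied at $n+tR^{d-1}$ with $-t$, it gives the upper bound. \qed

\medskip\noindent{\bf Proof of Theorem \ref{t:ratio}.}
Partition $\Z^d$ into cubes of side $3$, none of them centred at $0$. Call a centre $y$ a {\it switch} if $y+e_1\in\cC(0)$ and all edges at $y$ other than $\{y,y+e_1\}$ are closed. Let $S$ be the number of switches, and $J$ the number of those in $\cC(0)$. Condition on all edges, except the edges $\{y,y+e_1\}$ at centres that have no other open edge. If $\cC(0)$ is finite, then $|\cC(0)|-J$ and $S$ are determined, and $J$ has the binomial mass function $f_S$ with parameters $S$ and $p$.

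Explore $\cC(0)$ cube by cube. Each new cube contains a switch with conditional probability at least $c$. By (\ref{wulff}) and Hoeffding's inequality, the event
\[
\mathcal T=\{cn\le S\le Cn,\ |J-pS|\le n^{1-1/(4d)}\}
\]
has probability $1-o(1)$ under $\pee_n=\pee(\,\cdot\mid n\le|\cC(0)|<\infty)$. Put $\chi=\log(f_S(J)/f_S(J+1))$. Near its mode, $\log f_S$ has second differences $O(1/n)$. So for integers $|u|\le n^\beta$,
\begin{equation}\label{shift}
\frac{\pi(n+u)}{\pi(n)}\ge\E_n\Big[\frac{f_S(J+u)}{f_S(J)};\mathcal T\Big]\ge e^{-Cu^2/n}\,\E_n[e^{-u\chi};\mathcal T].
\end{equation}
Take $u=\pm\lfloor tn^\beta\rfloor$ and use (\ref{layer}). For $s>0$, Markov's inequality gives
\[
\pee_n\big(|n^{1/d}\chi-\beta\eta|>s,\ \mathcal T\big)\le2\exp\big(-(st-Ct^2-o(1))n^{1-2/d}\big).
\]
For small $t$ this tends to zero, because $d\ge3$. Hence $n^{1/d}\chi\to\beta\eta$ in probability.

Now take $u=(x+o(1))n^{1/d}$ in (\ref{shift}). This gives $\liminf\pi(n+u)/\pi(n)\ge e^{-\beta\eta x}$. Exchanging the roles of $n$ and $n+u$ gives the matching upper bound. \qed

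\medskip\noindent{\bf Proof of Theorem \ref{t:gumbel}.}
Let $m=u_n+xu_n^{1/d}$. Let $\mathcal E_y$ be the event that $y$ is the lexicographically first vertex of a cluster with size in $(m,2m]$. By translation invariance and (\ref{wulff}),
\[
\pee(\mathcal E_y)=\E\big[|\cC(0)|^{-1};m<|\cC(0)|\le2m\big]\sim\pi(m)/m .
\]
Here we also used that $\pi(j+1)\sim\pi(j)$, which follows from Theorem \ref{t:ratio}. The same fact gives $|B_n|\pi(u_n)/u_n\to1$. So $|B_n|\pee(\mathcal E_y)\to e^{-\beta\eta x}$ by Theorem \ref{t:ratio}.

The event $\mathcal E_y$ depends only on the edges within distance $2m$ of $y$. For $y\ne y'$, the two clusters are either non-adjacent, or can be merged by opening one edge. Hence
\[
\pee(\mathcal E_y\cap\mathcal E_{y'})\le\pi(m)^2+m^C\pi(2m)\le|B_n|^{-2^\beta+o(1)} .
\]
By the Chen--Stein bound \cite[Theorem 1]{AGG}, the number of $y\in B_n$ for which $\mathcal E_y$ occurs is asymptotically Poisson with mean $e^{-\beta\eta x}$. With probability $1-o(1)$, no finite cluster larger than $2m$ meets $B_n$, and no $\mathcal E_y$ occurs within distance $2m$ of the boundary of $B_n$. This proves the theorem, with either convention at the boundary. \qed

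\subsection{Site percolation}\label{s:site}

Take as vertices the sites of $\Z^d$ and the midpoints of its bonds. Regard each site $x$ as an ``edge'' that joins $x$ and its $2d$ neighbouring midpoints, and is open when $x$ is occupied. Only sites count towards volume and carry ghosts, and $\partial A$ consists of the edges that meet both $A$ and $A^c$. Given the site versions of (\ref{wulff}), (W1)--(W3) and the block estimate, the proofs apply with four changes.

\begin{enumerate}
\item The inequality of \cite{BHK} holds by the Markov chain proof given there. Indeed, by Lemma \ref{l:comp} without ghosts, the state after any number of steps is a monotone function of independent variables, and Harris' inequality applies.

\item To merge adjacent clusters, as in Lemma \ref{l:merge} and in the proof of Theorem \ref{t:gumbel}, we occupy a common neighbour and vacate those of its neighbours that are not in the clusters under consideration.

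\item In Step 3(b) of the proof of Proposition \ref{p:hole}, we take $I$ to be the cluster of the sites outside $Q$. A contact is now a vacant site, and it lies in $Q$ because it has two neighbours there. It may, however, touch $I$. Given $\cC(S\cup S')$, each contact has no occupied neighbour outside these clusters with probability at least $(1-p)^{2d}$, and these events have finite range of dependence. So a fixed fraction of the contacts do not touch $I$, except with conditional probability $e^{-cj\ell^\beta}$. The exceptional event is handled as in Step 3(a). Step 3(b) applies to the contacts that do not touch $I$.

\item In the proof of Theorem \ref{t:ratio}, a switch is a centre for which all other sites of its cube belong to $\cC(0)$.
\end{enumerate}

\end{document}
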